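\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pt}{\tilde{\mathbb{P}}}
\newcommand{\Et}{\tilde{\mathbb{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathbf{D}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\title{Limits of One Dimensional Diffusions by Path Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lowther proved that a limit, in finite-dimensional distributions, of real valued almost-continuous diffusions is again such a diffusion, provided that the drifts obey a common one-sided Lipschitz bound and the limit is continuous in probability. We give a short and self-contained proof of this theorem in its full generality.

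Two independent copies of a diffusion can exchange their futures when they meet without changing their joint law. We carry this symmetry over to the limit, where almost-continuity follows by looking at the jumps at the time of the exchange.
\end{abstract}

\section{Introduction}

Consider real valued diffusions $X^n$, for instance solutions of
\[
dX^n_t=\sigma_n(t,X^n_t)\,dW_t+b_n(t,X^n_t)\,dt,
\]
whose finite-dimensional distributions converge. If nothing is assumed about $\sigma_n$, their laws need not be tight on path space and the limit can have jumps. Lowther \cite{Limits} showed that two properties nevertheless survive under mild conditions: the limit is strong Markov, and two independent copies of it cannot change order without meeting. This is a main ingredient in his construction of martingales with given marginals \cite{Fitting}. The purpose of this paper is to give a simpler proof.

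We work on the space $\D$ of cadlag functions $\R_+\to\R$, with coordinate process $X$, natural filtration $\F_t=\sigma(X_s:s\le t)$ and $\F=\sigma(X_s:s\ge0)$. The following notions are from \cite{Limits,Properties}.

\begin{definition}\label{def:acd}
Let $\PP$ be a probability measure on $(\D,\F)$.
\begin{enumerate}
\item $X$ is \emph{strong Markov} if to each $t\ge0$ and bounded measurable $g:\R\to\R$ there corresponds a measurable $f:\R_+\times\R\to\R$ with
\[
\EE[g(X_{\sigma+t})\mid\F_\sigma]=f(\sigma,X_\sigma)
\]
for all finite stopping times $\sigma$.
\item $X$ is \emph{almost-continuous} if it is continuous in probability and two independent cadlag copies $Y,Z$ of $X$ satisfy, for all $s<t$,
\[
\PP\left(Y_s<Z_s,\ Y_t>Z_t,\ Y_u\ne Z_u\text{ for all }u\in(s,t)\right)=0.
\]
\item $X$ is an \emph{almost-continuous diffusion} if it has both properties.
\end{enumerate}
\end{definition}

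We say that $\PP_n\to\PP$ in finite-dimensional distributions on $S\subseteq\R_+$ if, for all $t_1,\dots,t_d\in S$, the law of $(X_{t_1},\dots,X_{t_d})$ under $\PP_n$ tends weakly to its law under $\PP$. The result to be proved is Theorem 1.2 of \cite{Limits}.

\begin{theorem}[Lowther]\label{thm:main}
Let $K\in\R$, and let $\PP_1,\PP_2,\dots$ and $\PP$ be probability measures on $(\D,\F)$. Assume that, under each $\PP_n$, the process $X$ is an almost-continuous diffusion and
\[
X_t=M^n_t+\int_0^tb_n(u,X_u)\,du,
\]
where $M^n$ is a local martingale and $b_n:\R_+\times\R\to\R$ is locally integrable with
\begin{equation}\label{eq:drift}
b_n(t,y)-b_n(t,x)\le K(y-x)\qquad(t\ge0,\ x<y).
\end{equation}
Assume also that $\PP_n\to\PP$ in finite-dimensional distributions on a dense subset of $\R_+$, and that $X$ is continuous in probability under $\PP$. Then $X$ is an almost-continuous diffusion under $\PP$.
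\end{theorem}

The proof occupies Sections \ref{sec:ac} and \ref{sec:sm}. Almost-continuity is the harder half, and we know of no earlier proof of it in this generality besides the original one. (For martingales, \cite[Section 6]{BPS} gives a simpler proof that the limit is continuous, under extra assumptions on the marginals.) The argument of \cite{Limits} encodes almost-continuity in a total positivity inequality for the finite-dimensional distributions. To recover the path property in the limit, the inequality is extended to stopping times and applied at exit times and along an announcing sequence. This step also relies on the theory of marginal supports from \cite{Properties}.

We use none of these steps. Our starting point is the device of Karlin and McGregor \cite{KM}: exchanging the futures of two independent copies when they meet preserves their joint law. The main new idea is to take the limit of the meeting time together with the paths. This gives a random time $\tau$, before which the limiting copies $Y,Z$ do not cross, and at which they can still be switched. Independent copies have no common jumps, and applying this fact to both the original and the switched pair yields
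\[
(Z_{\tau-}-Y_{\tau-})(Z_\tau-Y_\tau)=0.
\]
If only the first factor vanishes then, in one of the two pairs, the paths run together and jump apart again in the same order. The need to exclude such a rebound was recognized in \cite{Limits}, where it is done with marginal supports by way of \cite[Lemmas 4.7 and 4.9]{Properties}. The second new ingredient is a direct argument for it using a third path (Lemma \ref{lem:rebound}).

For the strong Markov property we shorten the known route. It uses Lipschitz kernels, which go back to Kellerer \cite{Kellerer}. The coupling estimate is that of \cite[Section 4]{Limits}, which builds on Hobson \cite{Hobson}. Writing it as an inequality for two copies, so that it passes to the limit at once, is an idea of Beiglb\"ock, Huesmann and Stebegg \cite{BHS}. No result of these papers is assumed below. We use only textbook tools, such as Prokhorov's theorem, regular conditional distributions, the monotone class theorem and integration by parts.

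\section{Examples}

Two simple processes show what has to be excluded. They are not needed for the proof. Let $U$ be uniform on $(0,1)$, fix $c\in\R$, and toss an independent fair coin. On heads put $X\equiv0$. On tails put $X_t=t-U$ for $t<U$ and $X_t=c$ for $t\ge U$. This process is continuous in probability.

\subsection{A rebound}

Take $c=-1$. A moving path approaches a constant path from below and then drops away. Now compare two moving paths. The first to drop goes from $0$ to $-1$ while the other is in $(-1,0)$, so it jumps strictly over the other. Lemma \ref{lem:rebound} shows that rebounds always force such jumps.

\subsection{Crossing without meeting}

Take $c=1$. No path jumps strictly over another, as none visits $(0,1)$. Still, a moving path overtakes a constant one without ever being equal to it, so $X$ is not almost-continuous. If we exchange the futures of these two paths at the jump, then the upper path jumps upwards just as the lower one arrives. So switching turns this crossing into a rebound, which is how we shall rule it out.

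\section{Almost-Continuity}\label{sec:ac}

From now on $S$ is a countable dense subset of $(0,\infty)$. Every dense subset of $\R_+$ contains such a set, so we may assume that the convergence in Theorem \ref{thm:main} is on $S$. This section proves the following, in which the drift plays no part.

\begin{lemma}\label{lem:ac}
Let $X$ be an almost-continuous diffusion under each $\PP_n$, and let $\PP_n\to\PP$ in finite-dimensional distributions on $S$. If $X$ is continuous in probability under $\PP$, then it is almost-continuous under $\PP$.
\end{lemma}

Write $Y,Z$ for the coordinate processes on $\D^2$, and put $V=Z-Y$ and $\F^2_t=\F_t\otimes\F_t$. For a probability measure $\PP$ on $\D$, let $\Pt=\PP\otimes\PP$, with expectation $\Et$. If $X$ is continuous in probability, it almost surely has no jump in any given countable set of times. Conditioning on $Z$, which has countably many jumps, we get the familiar fact that, $\Pt$-almost surely,
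\begin{equation}\label{eq:jumps}
\Delta Y_u\,\Delta Z_u=0\quad\text{for all }u>0.
\end{equation}

For $s\in S$ define the \emph{contact time}
\[
\rho_s=\inf\Big\{t\ge s:\inf_{s\le u\le t}|V_u|=0\Big\}.
\]
It equals $s$ if $V_s=0$. Otherwise it is the first $u>s$ with $V_{u-}V_u=0$, or $\infty$ if there is none. The inner infimum is adapted, decreasing and right-continuous in $t$, so $\rho_s$ is a stopping time of the uncompleted filtration $\F^2_\cdot$. We shall see that almost-continuity amounts to the following two conditions under $\Pt$.
\begin{enumerate}
\item[(A)] For each $s\in S$, almost surely $V_sV_u\ge0$ for all $u\in[s,\rho_s)$.
\item[(B)] For each $s\in S$, almost surely $V_{\rho_s}=0$ on $\{\rho_s<\infty\}$.
\end{enumerate}
Call the event $\{\rho_s<\infty,\ V_sV_{\rho_s}>0\}$ a \emph{rebound}. Condition (A) already excludes it, because if two paths rebound off the same third path, then the first to do so jumps over the other.

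\begin{lemma}\label{lem:rebound}
If $X$ is continuous in probability and {\rm(A)} holds then, for each $s\in S$, almost surely $V_sV_{\rho_s}\le0$ on $\{\rho_s<\infty\}$.
\end{lemma}

\begin{proof}
If $V_{u-}V_u<0$, then any $r\in S$ slightly less than $u$ has $\rho_r>u$ and $V_rV_u<0$. So (A) gives a null set $N\subseteq\D^2$, which we take to be symmetric, outside which \eqref{eq:jumps} holds and
\begin{equation}\label{eq:over}
V_{u-}V_u\ge0\quad\text{for all }u>0.
\end{equation}

For $r\in S$ and rational $a$, let $B_{r,a}$ be the set of pairs $(y,z)$ for which $u=\rho_r(y,z)$ lies in $(r,\infty)$ and
\[
a\le y_v\le z_v\quad\text{for }r\le v<u,\qquad y_u<a<y_{u-}=z_u.
\]
This set is measurable, since it is enough to test rational $v$. Note that $y_v<z_v$ on $[r,u)$, by the definition of $\rho_r$.

Fix $z$, and let $y,\bar y$ lie in the section $B^z=\{y:(y,z)\in B_{r,a}\}$, with contact times $u\le\bar u$. Suppose that $(y,\bar y)\notin N$. As $y$ jumps at $u$, the path $\bar y$ is continuous there. Hence $u<\bar u$, and so
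\[
y_u<a\le\bar y_{u-}=\bar y_u<z_u=y_{u-}.
\]
This contradicts \eqref{eq:over}. Thus $B^z\times B^z\subseteq N$, which gives $\PP(B^z)=0$ for every $z$. By Fubini's theorem, $B_{r,a}$ is null.

Finally, consider a rebound at $u=\rho_s$, outside $N$. Then $u>s$ and $V_{u-}=0\ne V_u$, so exactly one of $Y,Z$ jumps at $u$. We may interchange $Y$ and $Z$, and the hypotheses also hold for $-X$, so it suffices to treat the case where $Y$ jumps and $V_s>0$. Then $Y_u<Z_u=Y_{u-}$ and, by (A), $Y\le Z$ on $[s,u)$. Choosing a rational $a\in(Y_u,Y_{u-})$ and then $r\in S\cap(s,u)$ close to $u$ puts $(Y,Z)$ in one of the countably many null sets $B_{r,a}$.
\end{proof}

\begin{lemma}\label{lem:AB}
Let $X$ be continuous in probability. Then it is almost-continuous if and only if {\rm(A)} and {\rm(B)} hold.
\end{lemma}

\begin{proof}
Let $X$ be almost-continuous. Almost surely, $V$ has a zero between any two points of $S$ at which it has opposite signs. By right-continuity, $V_sV_u>0$ whenever $s\in S$, $u\ge s$ and $V$ has no zero in $[s,u]$. This gives (A). It also shows that $V_{\rho_s}\ne0$ would be a rebound, so Lemma \ref{lem:rebound} gives (B).

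Conversely, assume (A) and (B), and let $V_s>0>V_t$ with $s<t$. Pick $r\in S\cap(s,t)$ with $V_r>0$. Outside a fixed null set, (A) gives $\rho_r\le t$ and (B) gives $V_{\rho_r}=0$. So $V$ has a zero in $(s,t)$.
\end{proof}

Given a random time $\tau\le\infty$, define the pair \emph{switched at $\tau$} by
\[
(Y'_u,Z'_u)=
\begin{cases}
(Y_u,Z_u),&u<\tau,\\
(Z_u,Y_u),&u\ge\tau,
\end{cases}
\]
and put $V'=Z'-Y'$. The new paths are cadlag. They have the same contact times as the old ones, because $|V'|=|V|$. The next lemma is the Karlin--McGregor symmetry. We derive it from Definition \ref{def:acd} by freezing one path at a time, as in \cite[Section 2]{Properties}.

\begin{lemma}\label{lem:switch}
If $X$ is an almost-continuous diffusion under $\PP$ and $s\in S$, then switching at $\rho_s$ preserves $\Pt$.
\end{lemma}

\begin{proof}
First, for every bounded measurable $G$ on $\R_+\times\D$ there is a bounded measurable $\hat G$ such that, for all finite stopping times $\sigma$,
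\begin{equation}\label{eq:future}
\EE[G(\sigma,X_{\sigma+\cdot})\mid\F_\sigma]=\hat G(\sigma,X_\sigma).
\end{equation}
This is the usual monotone class argument. The functions $G$ with this property form a vector space, closed under bounded pointwise limits (take the upper limit of the $\hat G$). It contains $h(t)g(\omega_r)$ by Definition \ref{def:acd}, and hence every $g(t,\omega_r)$. It then contains the products $\prod_{i\le k}g_i(t,\omega_{r_i})$ with $r_1<\dots<r_k$, by conditioning on $\F_{\sigma+r_{k-1}}$ and induction. So it contains every $G$.

Now fix $T$ and let $\sigma=\rho_s\wedge T$ on $\D^2$. When one path is held fixed, $\sigma$ is a stopping time for the other, and $\F^2_\sigma$-measurable variables become $\F_\sigma$-measurable. So does the future of the fixed path, being a function of $\sigma$. Applying Fubini's theorem and \eqref{eq:future} to each path in turn gives
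\[
\Et\big[G_1(\sigma,Y_{\sigma+\cdot})\,G_2(\sigma,Z_{\sigma+\cdot})\mid\F^2_\sigma\big]
=\hat G_1(\sigma,Y_\sigma)\,\hat G_2(\sigma,Z_\sigma).
\]
On $\{\rho_s\le T\}$ we have $Y_\sigma=Z_\sigma$ by (B), so the right side is symmetric in $G_1,G_2$. On this event, therefore, exchanging the two futures preserves their conditional law given $\F^2_\sigma$. Hence $(Y',Z')$ and $(Y,Z)$ have the same law on $[0,T]$, for every $T$.
\end{proof}

We now pass this symmetry to the limit. The time $\tau$ that we obtain is not claimed to be a stopping time, or even a function of the paths.

\begin{lemma}\label{lem:limit}
Assume the hypotheses of Lemma \ref{lem:ac} and let $s\in S$. On an extension of $(\D^2,\Pt)$ there is a random time $\tau\in[s,\infty]$ such that the pair switched at $\tau$ has law $\Pt$ and, almost surely,
\begin{equation}\label{eq:order}
V_sV_u\ge0\quad\text{for all }u\in[s,\tau).
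\end{equation}
\end{lemma}

\begin{proof}
Put $I_q=1_{\{\rho_s\le q\}}$, and let $\nu_n$ be the law of $(Y_q,Z_q,I_q)_{q\in S}$ under $\Pt_n$. Each coordinate is tight and $S$ is countable, so $(\nu_n)$ is tight on the Polish space $(\R^2\times\{0,1\})^S$. Let $\nu$ be a subsequential weak limit. The conditions
\[
I\text{ is nondecreasing},\qquad I_q=0\ \text{ for }q<s,\qquad(1-I_q)V_sV_q\ge0\ \text{ for }q\ge s
\]
define a closed set. It has full measure under each $\nu_n$, by (A), and hence under $\nu$.

Let $\Phi_q$ equal $(Y_q,Z_q)$ if $I_q=0$, and $(Z_q,Y_q)$ if $I_q=1$. This is a continuous function of the coordinates. Under $\nu_n$, the families $(\Phi_q)_{q\in S}$ and $(Y_q,Z_q)_{q\in S}$ have the same law, by Lemma \ref{lem:switch}. So under $\nu$ they both have the law that $(Y_q,Z_q)_{q\in S}$ has under $\Pt$.

We can therefore realize $\nu$ by drawing $(Y,Z)$ from $\Pt$, and then $I$ from its conditional law under $\nu$ given $(Y_q,Z_q)_{q\in S}$. Set $\tau=\inf\{q\in S:I_q=1\}$. Then $\tau\ge s$, and \eqref{eq:order} follows by right-continuity. Also $(Y'_q,Z'_q)=\Phi_q$ for all $q\in S\setminus\{\tau\}$, so
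\[
(Y'_u,Z'_u)=\lim_{q\to u,\ q>u,\ q\in S}\Phi_q\quad\text{for all }u\ge0.
\]
The same limit recovers $(Y,Z)$ from $(Y_q,Z_q)_{q\in S}$. Hence $(Y',Z')$ has law $\Pt$.
\end{proof}

It remains to look at the jumps at time $\tau$.

\begin{proof}[Proof of Lemma \ref{lem:ac}]
Fix $s\in S$, write $\rho=\rho_s$, and take $\tau$ from Lemma \ref{lem:limit}. Both $(Y,Z)$ and $(Y',Z')$ satisfy \eqref{eq:jumps}. So, almost surely on $\{\tau<\infty\}$,
\begin{align*}
V_{\tau-}V_\tau
&=(Y_\tau-Y_{\tau-})(Z_\tau-Z_{\tau-})-(Z_\tau-Y_{\tau-})(Y_\tau-Z_{\tau-})\\
&=\Delta Y_\tau\,\Delta Z_\tau-\Delta Y'_\tau\,\Delta Z'_\tau=0.
\end{align*}
It follows that $\rho\le\tau$, where in the case $\tau=s$ we use that $V_{s-}=V_s$ almost surely. As $s$ was arbitrary, \eqref{eq:order} now gives (A).

For (B), we need only consider $s<\rho<\infty$, in which case $V'_s=V_s\ne0$. Lemma \ref{lem:rebound} applies to both pairs, so almost surely
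\[
V_sV_\rho\le0\qquad\text{and}\qquad V_sV'_\rho\le0.
\]
If $\rho<\tau$, then $V_sV_\rho\ge0$ by \eqref{eq:order}. If $\rho=\tau$, then $V_sV_\rho=-V_sV'_\rho\ge0$. In either case $V_\rho=0$. So (B) holds, and Lemma \ref{lem:AB} completes the proof.
\end{proof}

\section{The Strong Markov Property}\label{sec:sm}

We use a version of the Lipschitz property of \cite{Limits} which involves only times in $S$. Let $K$ be as in Theorem \ref{thm:main}, and let $\mathcal L$ be the set of $1$-Lipschitz functions $\R\to[0,1]$.

\begin{definition}
$X$ has the \emph{Lipschitz property on $S$} if, for all $g\in\mathcal L$ and $s\le t$ in $S$, there is an $e^{K(t-s)}$-Lipschitz function $f_{s,t}:\R\to[0,1]$ with $\EE[g(X_t)\mid\F_s]=f_{s,t}(X_s)$.
\end{definition}

As for Feller processes, we reach stopping times by approximating them from the right.

\begin{lemma}\label{lem:sm}
If $X$ has the Lipschitz property on $S$, then it is strong Markov.
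\end{lemma}

\begin{proof}
Fix $g\in\mathcal L$ and $t\ge0$. For integers $j,k\ge1$, let $\theta_k$ be constant on $[(j-1)/k,j/k)$, with a value in $S\cap(j/k,(j+1)/k)$. Then $\theta_k$ is nondecreasing and $u<\theta_k(u)<u+2/k$. The function
\[
F_k(u,x)=f_{\theta_k(u),\,\theta_k(u+t)}(x)
\]
is measurable, and is Lipschitz in $x$ with constant $e^{|K|(t+2)}$.

Let $\sigma$ be a finite stopping time. For $A\in\F_\sigma$ and $q,r\in S$, the event $A\cap\{\theta_k(\sigma)=q,\ \theta_k(\sigma+t)=r\}$ lies in $\F_q$, since $\sigma<q$ on it. Conditioning on $\F_q$ and summing over $q,r$ gives
\[
\EE\big[g(X_{\theta_k(\sigma+t)})\mid\F_\sigma\big]
=F_k(\sigma,X_\sigma)+\EE\big[F_k(\sigma,X_{\theta_k(\sigma)})-F_k(\sigma,X_\sigma)\mid\F_\sigma\big].
\]
Let $k\to\infty$. By right-continuity, the uniform Lipschitz bound and bounded convergence, the last term tends to $0$ and the left side tends to $\EE[g(X_{\sigma+t})\mid\F_\sigma]$, almost surely. So $f=\limsup_kF_k$, which does not depend on $\sigma$, is as Definition \ref{def:acd} requires.

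The bounded functions $g$ admitting such an $f$ form a vector space which contains $\mathcal L$. Taking upper limits again shows that it is closed under bounded pointwise limits. So it contains all bounded measurable functions.
\end{proof}

The same proof covers stopping times of the completed right-continuous filtration. We turn to the coupling estimate, which is the only place where the drift condition is used.

\begin{lemma}\label{lem:estimate}
Let $\PP_n$ be as in Theorem \ref{thm:main}, let $g\in\mathcal L$, and let $s\le t$ be in $S$. Then every bounded $\F^2_s$-measurable $H$ satisfies
\begin{equation}\label{eq:estimate}
\big|\Et_n\big[H\,(g(Z_t)-g(Y_t))\big]\big|\le\Et_n\big[|H|\,\big(1\wedge e^{K(t-s)}|V_s|\big)\big].
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho=\rho_s$ and $\epsilon=\operatorname{sgn}V_s$. By (A) and (B), for $u\ge s$,
\[
R_u:=\epsilon\,e^{-K(u\wedge\rho)}V_{u\wedge\rho}=e^{-Ku}|V_u|1_{\{\rho>u\}}\ge0.
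\]
By independence, $N=M^n(Z)-M^n(Y)$ is a local martingale in the product filtration. Integration by parts gives
\[
R_u=R_s+\int_s^{u\wedge\rho}\epsilon\,e^{-Kv}\,dN_v
+\int_s^{u\wedge\rho}e^{-Kv}\Big(\epsilon\big(b_n(v,Z_v)-b_n(v,Y_v)\big)-K|V_v|\Big)\,dv.
\]
The last integrand is nonpositive by \eqref{eq:drift}. So, on each event $\{R_s\le m\}$, the process $R$ is a nonnegative local supermartingale, and hence a supermartingale by Fatou's lemma. Therefore
\begin{equation}\label{eq:super}
\Et_n\big[(1\wedge|V_t|)1_{\{\rho>t\}}\mid\F^2_s\big]\le1\wedge e^{K(t-s)}|V_s|.
\end{equation}

Switching at $\rho$ changes neither $H$ nor $\rho$, and on $\{\rho\le t\}$ it reverses the sign of $g(Z_t)-g(Y_t)$. By Lemma \ref{lem:switch}, this event contributes nothing to the left side of \eqref{eq:estimate}. On $\{\rho>t\}$, use $|g(Z_t)-g(Y_t)|\le1\wedge|V_t|$ and \eqref{eq:super}.
\end{proof}

The theorem now follows by letting $n\to\infty$ in this estimate.

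\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:ac} and \ref{lem:sm}, it is enough to prove the Lipschitz property on $S$ under $\PP$. Fix $g\in\mathcal L$ and $s\le t$ in $S$. Put $L=e^{K(t-s)}$, and let $\psi:\D\to[0,1]$ be a version of $\EE[g(X_t)\mid\F_s]$.

Let $H$ be a bounded continuous function of finitely many $(Y_q,Z_q)$ with $q\in S\cap[0,s]$. Both integrands in \eqref{eq:estimate} are then bounded continuous functions of finitely many coordinates in $S$, so the inequality also holds under $\Pt$. As $s\in S$ and paths are right-continuous, such $H$ generate $\F^2_s$ and are dense in $L^1(\F^2_s,\Pt)$. The inequality under $\Pt$ therefore extends to all bounded $\F^2_s$-measurable $H$. By independence, this means that
\[
|\psi(Z)-\psi(Y)|=\big|\Et[g(Z_t)-g(Y_t)\mid\F^2_s]\big|\le L|Z_s-Y_s|\qquad\Pt\text{-a.s.}
\]
Let $C\subseteq\R\times[0,1]$ be the support of the law of $(X_s,\psi)$. The product of this law with itself has support $C\times C$, so $|p-p'|\le L|x-x'|$ for all $(x,p),(x',p')\in C$. Hence
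\[
f_{s,t}(x)=1\wedge\inf_{(x',p')\in C}\big(p'+L|x-x'|\big)
\]
is an $L$-Lipschitz function into $[0,1]$ whose graph contains $C$. So $\psi=f_{s,t}(X_s)$ almost surely, as required.
\end{proof}

\end{document}
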